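\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\NP}{\operatorname{NP}}

\title{\Large\bf Inclusion Matrices and the Smith Forms\\
of the Johnson and Hamming Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ghorbani, Khosrovshahi, Maysoori and Mohammad-Noori used a chain
decomposition of $2^{[v]}$ to construct an inclusion matrix
$W_{\overline tk}$ with Smith form $(I\mid O)$. We show that this property
characterizes the whole system of inclusion matrices of a $v$-set, up to a
simultaneous change of bases over the $p$-adic integers. As a consequence,
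the Smith form of any integer matrix of $t$-subsets vs.\ $k$-subsets whose
entries depend only on the size of the intersection is expressed through
explicit matrices with at most $t+1$ rows and $k+1$ columns. This holds for
all $t,k,v$; it was known for $v\ge 3\max\{t,k\}-1$. As a second application
we give a formula for the Smith form of $A-xI$, where $A$ is the adjacency
matrix of any Hamming graph $H(n,q)$ and $x$ is any integer. In particular,
the Smith group and the critical group of every Hamming graph are determined.

\medskip\noindent{\it Mathematics Subject Classification}: 05B20; 05E30;
15A21; 05C50
\end{abstract}

\section{Introduction}

We use the following notation. The set $\{1,\ldots,v\}$ is written $[v]$,
and a binomial coefficient with negative lower index is $0$. For
$0\le t\le k\le v$, the matrix $W_{tk}$ has a row for each $t$-subset $T$ and
a column for each $k$-subset $K$ of $[v]$, with entry $1$ if $T\subseteq K$
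and $0$ otherwise. The letter $p$ denotes a prime, $\nu$ the $p$-adic
valuation and $\Z_p$ the ring of $p$-adic integers. For a matrix $X$ over
$\Q_p$, let $\inv X$ be the multiset of valuations of the nonzero entries in
its Smith form over $\Z_p$. The sum of the $N$ smallest members of $\inv X$ is
the least valuation of a minor of order $N$. For an integer matrix these
multisets, taken for all $p$, determine the Smith form. Multisets are added
and subtracted by adding and subtracting multiplicities.

Our starting point is the main theorem of \cite{GKMM}, which builds on
Frankl's rank \cite{Frankl} and is implicit in Bier \cite{Bier}: {\it for
$t\le k\le v-t$, a certain choice of $\binom vt$ rows from
$W_{0k},\ldots,W_{tk}$ forms a matrix $W_{\overline tk}$ with Smith form
$(I\mid O)$.} It implies Wilson's theorem \cite{Wilson}: {\it in the same
range, $W_{tk}$ has a diagonal form with entries $\binom{k-i}{t-i}$ of
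multiplicity $\binom vi-\binom v{i-1}$, $0\le i\le t$.}

Sin \cite[Problem 3.7]{Sin} asked for the Smith forms of the association
matrices of the Johnson and Hamming schemes. For the Johnson scheme, Ducey,
Engelthaler, Gathje, Jones, Pfaff and Plute \cite{DEG} reduced every
intersection matrix to small blocks, provided that $v\ge3\max\{t,k\}-1$. For
the Hamming graph $H(n,q)$, the primes not dividing $q$ are treated in
\cite{Bai,JNR,DJ}. For the cube $H(n,2)$ at the prime $2$, the adjacency
matrix was settled in \cite{CSX}, and the largest factors of the critical
group were found in \cite{GMMY}. A determination of the whole $2$-part of that
group is announced in the recent preprint \cite{Lu}. We know this preprint
only by its title, and we claim no priority for the critical group of the
cube.

The purpose of this paper is to strengthen the theorem of \cite{GKMM} into a
description of all the inclusion matrices at once, and to deduce results with
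no restriction on the parameters. Theorem \ref{johnson} removes the hypothesis
of \cite{DEG}; the new feature is that some blocks occur with negative
multiplicity. Theorem \ref{formula} and Corollary \ref{hamming} give the Smith
form of $A-xI$ for every Hamming graph, every integer $x$ and every prime. For
other matrices of the two schemes we obtain a reduction to small explicit
matrices, not a closed formula.

In Section 2 the theorem of \cite{GKMM} is restated as a property of a module,
which we call purity. Section 3 shows that a pure module is determined by the
ranks of its levels, and decomposes the module of subsets accordingly.
Intersection matrices are treated in Section 4. In Section 5 the matrix
underlying the Hamming graphs is reduced to Cauchy matrices, whose Smith forms
are found in Section 6. Section 7 collects the resulting formula.

\section{Pure modules}

A {\it module of length $v$} is a free $\Z_p$-module
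$M=M_0\oplus\cdots\oplus M_v$ of finite rank, with operators $U$ and $D$
which raise and lower the {\it level} by one, such that $DU-UD=v-2j$ on $M_j$
and all the operators $U^{(r)}=U^r/r!$ and $D^{(r)}=D^r/r!$ preserve $M$. The
basic example is the module $B_v$ with basis $2^{[v]}$, in which $D^{(k-t)}$
acts on level $k$ by $W_{tk}$ and $U$ is the transpose of $D$; see
\cite{Proctor}.

We need two standard facts on $\mathfrak{sl}_2$. First, $\Q_pM$ is a direct
sum of submodules with bases $x,Ux,\ldots,U^{v-2s}x$, where $x$ has level
$s\le v/2$ and $Dx=0$. We call them {\it chains}; the number of chains
beginning at level $s$ is
$\operatorname{rank}M_s-\operatorname{rank}M_{s-1}$. Second,
$e^Ue^{-D}e^U$ maps $M_j$ onto $M_{v-j}$.

The module $M$ is {\it pure} if, for each $j\le v/2$, the two maps
\begin{equation}\label{pure}
(U^{(j-i)})_{i<j}:\ \bigoplus_{i<j}M_i\to M_j,\qquad
(D^{(j-i)})_{i<j}:\ M_j\to\bigoplus_{i<j}M_i
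\end{equation}
have only ones and zeros in their Smith forms. Raising all levels of $M$ by
$s$ gives a module $M[s]$ of length $v+2s$. Direct sums and shifts of pure
modules are pure.

Let $\Delta(a)$ and $\nabla(a)$ be the modules of length $a$ with bases
$u_0,\ldots,u_a$ and $w_0,\ldots,w_a$, where
\[
Uu_i=(i+1)u_{i+1},\quad Du_i=(a-i+1)u_{i-1},\qquad
Uw_i=(a-i)w_{i+1},\quad Dw_i=iw_{i-1},
\]
and vectors with an index out of range are $0$. On a tensor product $U$ acts
as $U\otimes1+1\otimes U$, and so does $D$. Put
\[
C(a,b)=\Delta(a)\otimes\nabla(b),\qquad
C_m=C(\lceil m/2\rceil,\lfloor m/2\rfloor).
\]

\begin{lem}\label{examples}
The modules $B_v$ and $C_m$ are pure. So is $C(a,b)$ if $b\le a$ and
$a+1=up^f$ with $1\le u<p$.
\end{lem}
\begin{proof}
For $B_v$ the two maps in \eqref{pure} are transposes of each other, and the
second is the stack of $W_{0j},\ldots,W_{j-1,j}$. Its rank is at most
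$\binom v{j-1}$, since $W_{i,j-1}W_{j-1,j}=(j-i)W_{ij}$. By the theorem of
\cite{GKMM} it has a submatrix of that rank with Smith form $(I\mid O)$. Hence
$B_v$ is pure.

Let $P$ be any module and $j\le a$. By triangularity, the vectors
\begin{equation}\label{basis}
U^{(r)}(u_0\otimes x)=u_r\otimes x+\sum_{i<r}u_i\otimes U^{(r-i)}x,
\end{equation}
with $0\le r\le j$ and $x$ in a basis of $P_{j-r}$, form a basis of level $j$
of $\Delta(a)\otimes P$. As $U^{(r)}U^{(r')}$ is an integer multiple of
$U^{(r+r')}$, those with $r\ge1$ span the image of the first map in
\eqref{pure}. So that map has the required form for $C(a,b)$ when $j\le a$.

The second map for $C(a,b)$ is the transpose of the first map for
$\nabla(a)\otimes\Delta(b)$. Thus it has the required form when $j\le b$,
which settles $C_m$. If $a+1=up^f$, all the numbers $\binom ai$ are units by
Lucas' theorem, so $u_i\mapsto\binom aiw_i$ is an isomorphism
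$\Delta(a)\to\nabla(a)$. In this case the second map has the required form
for all $j\le a$ as well.
\end{proof}

\section{A decomposition of the module $B_v$}

\begin{thm}\label{rigid}
Two pure modules of length $v$ whose corresponding levels have equal ranks are
isomorphic.
\end{thm}
\begin{proof}
Call them $M$ and $M'$. They have the same number of chains beginning at each
level, so we may regard them as lattices in one module $V$ over $\Q_p$. Let
$j\le v/2$ and suppose that $M_i=M_i'$ for $i<j$. We find an automorphism of
$V$ which is the identity below level $j$ and maps $M_j$ onto $M_j'$.

Write $V_j=I\oplus Z$, where $I=UV_{j-1}$ and $Z$ is the kernel of $D$ on
$V_j$. Let $X=M_j\cap I$, and let $Y$ be the projection of $M_j$ to $I$. The
two purity conditions give
\[
X=\sum_{i<j}U^{(j-i)}M_i,\qquad
Y=\{y\in I: D^{(j-i)}y\in M_i\text{ for all }i<j\}.
\]
Therefore $X$ and $Y$ are the same for $M'$. Let $R$ be the projection of
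$M_j$ to $Z$. There is a surjection $\pi:R\to Y/X$ such that
\[
M_j=\{y+x: y\in Y,\ x\in R,\ y+X=\pi(x)\}.
\]
Define $R'$ and $\pi'$ from $M'$ in the same way.

Fix a minimal generating set of $Y/X$. Lifts of these generators to $R$ are
independent modulo $p$, so they extend to a basis of $R$, and the added basis
vectors can be corrected so as to lie in $\ker\pi$. The same holds for $R'$.
Both lattices span $Z$, so there is an automorphism $\theta$ of $Z$ with
$\theta R=R'$ and $\pi'\theta=\pi$. Extend $\theta$ along the chains beginning
at level $j$, and by the identity on the other chains. This is the required
automorphism.

By induction we may assume that $M_j=M_j'$ for all $j\le v/2$. Applying
$e^Ue^{-D}e^U$ gives $M=M'$.
\end{proof}

Throughout the paper we put
\[
\delta_s=\binom vs-2\binom v{s-1}+\binom v{s-2},\qquad 0\le s\le v/2.
\]

\begin{cor}\label{decomp}
For each $m\ge0$ let $T_m$ be a pure module of length $m$ whose level $0$ has
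rank one. For every pure module $M$ of length $v$ there are integers $n_s$,
$0\le s\le v/2$, such that
\[
M\oplus\bigoplus_{n_s<0}T_{v-2s}[s]^{\oplus|n_s|}\ \cong\
\bigoplus_{n_s>0}T_{v-2s}[s]^{\oplus n_s}.
\]
If $M=B_v$ and $T_m=C_m$, then $n_s=\delta_s$.
\end{cor}
\begin{proof}
Equating the ranks at the levels $j\le v/2$ gives a unitriangular system for
the $n_s$, and Theorem \ref{rigid} applies to its solution. In the last case
the system is $\binom vj=\sum_{s\le j}n_s(j-s+1)$.
\end{proof}

\begin{remark}
Pure modules are the tilting modules for $SL_2$ in elementary form. That
tilting modules are determined by their characters goes back to Ringel
\cite{Ringel} and Donkin \cite{Donkin}; see also \cite[II.E]{Jantzen}. The
tilting modules among the $C(a,b)$ are classified in \cite{Martin}. We have
included direct proofs of the facts that we use.
\end{remark}

\section{The intersection matrices}

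Let $A$ be an integer matrix of $t$-subsets vs.\ $k$-subsets of $[v]$ whose
entry at $(T,K)$ depends only on $|T\cap K|$. Replacing the row indices or the
column indices by their complements preserves this property. So it is no
restriction to assume $t,k\le v/2$. There are integers $\alpha_i$ such that
\[
A(T,K)=\sum_{i=0}^{\min\{t,k\}}\alpha_i\binom{|T\cap K|}i,
\qquad\text{that is,}\qquad A=\sum_i\alpha_iW_{it}^\top W_{ik}.
\]
For $0\le s\le\min\{t,k\}$ define a matrix $A_s$ by
\begin{equation}\label{As}
A_s(l,j)=\binom{j-s}{l-s}\sum_i\alpha_i\binom{t-l}{i-l}\binom{v-i-j}{v-k-l},
\qquad s\le l\le t,\quad s\le j\le k.
\end{equation}
Blocks of this form were introduced in \cite{DEG}.

\begin{thm}\label{johnson}
For all $t,k\le v/2$ and every prime $p$,
\[
\inv A=\sum_{s=0}^{\min\{t,k\}}\delta_s\,\inv A_s .
\]
\end{thm}
\begin{proof}
The operator $\sum_i\alpha_iU^{(t-i)}D^{(k-i)}$ maps level $k$ to level $t$ in
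any module of length $v$, and its matrix on $B_v$ is $A$. If
$s>\min\{t,k\}$, it is zero on $C_{v-2s}[s]$. By Corollary \ref{decomp} it
remains to show that its matrix on $C_{v-2s}[s]$ is $A_s$ for the other $s$.

An $i$-set and a $j$-set with $x$ common points lie together in
$\binom{v-i-j+x}{v-k}=\sum_l\binom xl\binom{v-i-j}{v-k-l}$ sets of size $k$.
Hence on level $j$ of $B_v$,
\begin{equation}\label{comm}
D^{(k-i)}U^{(k-j)}=\sum_l\binom{v-i-j}{v-k-l}U^{(i-l)}D^{(j-l)}.
\end{equation}
Every type of chain occurs in $\Q_pB_v$, so \eqref{comm} holds in all modules
of length $v$.

Put $x_j=u_0\otimes w_{j-s}$. By \eqref{basis}, the vectors $U^{(k-j)}x_j$
with $s\le j\le k$ form a basis of level $k$ of $C_{v-2s}[s]$, and likewise
for level $t$. Now \eqref{As} follows from \eqref{comm} and the relations
$D^{(j-l)}x_j=\binom{j-s}{l-s}x_l$ and
$U^{(t-i)}U^{(i-l)}=\binom{t-l}{i-l}U^{(t-l)}$.
\end{proof}

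\begin{remark}
We have
\[
\delta_s=\binom{v+2}s\frac{(v-2s+2)^2-(v+2)}{(v+1)(v+2)}.
\]
Thus no negative multiplicity occurs if and only if
$\min\{t,k\}\le(v+2-\sqrt{v+2})/2$. Beyond this bound the contributions of
some blocks have to be subtracted.
\end{remark}

\begin{example}
The Laplacian of the Johnson graph on $k$-subsets is
$k(v-k+1)I-W_{k-1,k}^\top W_{k-1,k}$. Here $A_s$ is bidiagonal, with
$A_s(j,j)=j(v+1-j)$ and $A_s(j-1,j)=-(j-s)(k-j+1)$. For $v=4$ and $k=2$ the
multiplicities are $1,2,-1$, and the nonzero invariant factors of
$A_0,A_1,A_2$ are $(2,2)$, $(1,24)$ and $(6)$. Cancelling $\Z/6$ from
$(\Z/2)^2\oplus(\Z/24)^2$ leaves $\Z/2\oplus\Z/8\oplus\Z/24$, the critical
group of the octahedron.
\end{example}

\begin{remark}\label{terw}
The same argument applies to an integer matrix indexed by all of $2^{[v]}$
whose entry at $(T,K)$ depends only on $|T|$, $|K|$ and $|T\cap K|$. Such a
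matrix is an integer combination of the operators $U^{(t-i)}D^{(k-i)}$
restricted to single levels. Its Smith form is therefore obtained, with
multiplicities $\delta_s$, from its actions on the modules $C_{v-2s}[s]$,
which have rank at most $(v+2)^2/4$.
\end{remark}

\section{The matrix $L_v(\kappa,q)$}

Let $\kappa$ and $q$ be integers and put $\lambda_j=\kappa+qj$. On a module
$M$ of length $v$, let $\Lambda$ act on level $j$ as $\lambda_j$, and let
$L=U+\Lambda$. For $M=B_v$ we denote the integer matrix of $L$ by
$L_v(\kappa,q)$. It has diagonal blocks $\lambda_jI$ and subdiagonal blocks
$W_{j-1,j}^\top$. Matrices of this shape are used for the cube in \cite{CSX}.

In this section and the next we assume that $p$ divides both $\kappa$ and $q$,
and that $\lambda_j\ne0$ at all levels of the module considered. Since
$p^r/r!\in\Z_p$, a product of $r$ of the numbers $\lambda_j$ is divisible by
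$r!$ in $\Z_p$.

Let $F(M)$ be the block of $L^{-1}$ with columns in the levels $\le v/2$ and
rows in the levels $\ge v/2$. For $x\in M_i$ and a linear form $\phi$ on
$M_k$, where $i\le k$, we have
\begin{equation}\label{Linv}
\phi L^{-1}x=(-1)^{k-i}\frac{\phi U^{k-i}x}{\lambda_i\lambda_{i+1}\cdots\lambda_k}.
\end{equation}

\begin{lem}\label{gens}
Let $\mathcal X$ be a set of homogeneous vectors of levels $\le v/2$ such that
the vectors $U^{(r)}x$, $x\in\mathcal X$, $r\ge0$, span all these levels. Let
$\Phi$ be a set of homogeneous linear forms of levels $\ge v/2$ such that the
forms $\phi U^{(r)}$, $\phi\in\Phi$, $r\ge0$, span the duals of all these
levels. Then
$\inv F(M)=\inv\,(\phi L^{-1}x)_{\phi\in\Phi,\,x\in\mathcal X}$.
\end{lem}
\begin{proof}
By \eqref{Linv}, if $x$ has level $i$ and $i+r\le v/2$, the column belonging
to $U^{(r)}x$ is $\pm\lambda_i\cdots\lambda_{i+r-1}/r!$ times the column
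belonging to $x$. This multiplier lies in $\Z_p$. The rows behave in the same
way.
\end{proof}

We write $\inv^-F$ for the multiset of negatives of the members of $\inv F$.

\begin{lem}\label{split}
For every pure module $M$ we have $\inv L=\inv U+\inv^-F(M)$.
\end{lem}
\begin{proof}
The three terms are additive over direct sums, and a shift only changes
$\kappa$ by a multiple of $q$. By Corollary \ref{decomp} it suffices to treat
one pure module $T_m$ of each length $m$ with level $0$ of rank one. Write
$m+1=up^f+b$ with $1\le u<p$ and $0\le b<p^f$. Put $a=up^f-1$ and
$T_m=C(a,b)$, which is pure by Lemma \ref{examples}.

Let $P=\nabla(b)$, and let $\Theta=U+\Lambda$ on $P$. Then
\[
L(u_r\otimes x)=(r+1)u_{r+1}\otimes x+u_r\otimes(\Theta+rq)x .
\]
Put $\gamma_i(X)=X(X-q)\cdots(X-(i-1)q)/i!$. From $\Lambda U=U(\Lambda+q)$ we
get by induction
$\gamma_i(\Theta)=\sum_jU^{(j)}\gamma_{i-j}(\Lambda)$. So $\gamma_i(\Theta)$
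preserves $P$, and similarly so does $\gamma_i(\Theta-q)$. For $x\in P$ define
\[
y_r(x)=\sum_{i=0}^ru_{r-i}\otimes\gamma_i(\Theta)x,\qquad
y_r'(x)=\sum_{i=0}^ru_{r-i}\otimes\gamma_i(\Theta-q)x .
\]
As $0\le r\le a$ and $x$ runs through a basis of $P$, each family is a basis
of $T_m$. The polynomial identity
\[
(r-i)\gamma_i(X-q)+(X+(r-i)q)\gamma_{i-1}(X-q)=r\gamma_i(X),
\qquad \gamma_{-1}=0,
\]
gives $Ly'_{r-1}(x)=r\,y_r(x)$ for $1\le r\le a+1$.

Every $r$ with $1\le r\le a$ divides $a+1$ in $\Z_p$. We can therefore
subtract vectors $y_{r}'(\cdot)$ with $r<a$ from $y_a'(x)$ so that its image
becomes $y_0(G_0x)=u_0\otimes G_0x$ for a linear map $G_0:P\to P$. Thus $L$
is equivalent over $\Z_p$ to
\[
I\oplus2I\oplus\cdots\oplus aI\oplus G_0,
\]
with blocks of order $b+1$, and $G_0^{-1}$ is the block of $L^{-1}$ from
$u_0\otimes P$ to $u_a\otimes P$.

Lemma \ref{gens} applies to the vectors $u_0\otimes w_i$ by \eqref{basis}. It
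applies to the coordinate forms $(u_a\otimes w_i)^*$ by the analogous
triangularity, since the numbers $\binom ar$ are units. Hence
$\inv G_0=\inv^-F(T_m)$.

Finally, the same reduction with $\kappa=q=0$ applies to $U$. Since $T_m$ has
$b+1$ chains, $U$ has rank $a(b+1)$, so in this case $G_0=0$. Thus $\inv U$ is
given by the blocks $I,2I,\ldots,aI$.
\end{proof}

We now compute $F(C_m)$. Write $m=2h+\varepsilon$ with
$\varepsilon\in\{0,1\}$. For $0\le i,j\le h$ put
\[
x_i=u_0\otimes w_i,\qquad \psi_j=(u_{h+\varepsilon-j}\otimes w_h)^*,\qquad
\phi_j=\sum_{l\le j}\psi_lU^{(j-l)}.
\]
The form $\psi_jU^{(r)}$ equals $(u_{h+\varepsilon-j}\otimes w_{h-r})^*$ plus
terms in which the index of $w$ is larger. So the $\psi_j$, and hence the
$\phi_j$, satisfy the hypothesis of Lemma \ref{gens}, as do the $x_i$. Since
$\psi_jU^{(m-i-j)}x_i=1$, we have
\[
\phi_jU^{(m-i-j)}x_i=\sum_{l\le j}\binom{m-i-l}{j-l}=\binom{m+1-i}j.
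\]
After changing signs of rows and columns, \eqref{Linv} gives
$\inv F(C_m)=\inv F$, where
\begin{equation}\label{F}
F_{ji}=\binom{m+1-i}j\frac{(m-i-j)!}{\lambda_i\cdots\lambda_{m-j}}
=\frac{(m+1-i)!}{j!\,\lambda_i\cdots\lambda_{m-j}}\cdot\frac1{m+1-i-j}.
\end{equation}
This is a Cauchy matrix with scaled rows and columns. Put $r=h-i$, $r'=h-j$
and $\omega_x=(x+1)\lambda_x$. The formula for the inverse of a Cauchy matrix
shows that, up to signs of rows and columns, $F^{-1}$ is the matrix $G=G(m)$
with entries
\begin{equation}\label{G}
G_{rr'}=\frac{\omega_{h-r}\,\omega_{h-r+1}\cdots\omega_{h+\varepsilon+r'}}
{(r+r'+\varepsilon+1)\,r!\,r'!\,(r+\varepsilon)!\,(r'+\varepsilon)!},
\qquad 0\le r,r'\le h.
\end{equation}
In particular $\inv^-F(C_m)=\inv G$.

\section{The Cauchy matrix $G$}

For a sequence $g_0,\ldots,g_h$ of nonzero numbers, take the largest convex
function on $[0,h+1]$ which lies on or below the points
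$(N,\nu(g_0\cdots g_{N-1}))$, $0\le N\le h+1$. Let $\NP(g_0,\ldots,g_h)$ be
the multiset of its slopes on the $h+1$ unit intervals. For instance,
valuations $1,7,5$ give the slopes $1,6,6$.

We first record some consequences of Cauchy's determinant formula. Fix
$0\le N\le h$ and put
\[
z=2N+\varepsilon,\qquad e=h+1-N,\qquad
\Omega(x)=\omega_{h-N+x}=(e+x)\lambda_{e-1+x}.
\]
Let $G_N$ be the leading $N\times N$ submatrix of $G$, and let $G^{(N)}$ be
its Schur complement. It is obtained from the trailing block of $G$ by
multiplying row $r$, and likewise column $r$, by
$\prod_{l<N}(r-l)/(r+l+\varepsilon+1)$. So for $0\le a,a'<e$ its entry in
position $(N+a,N+a')$ is
\begin{equation}\label{schur}
\frac{KX_aX'_{a'}}{z+1+a+a'},
\end{equation}
where
\[
K=\frac{\Omega(0)\cdots\Omega(z)}{z!^2},\qquad
X_a=\prod_{x=1}^a\frac{\Omega(-x)}{x(z+x)},\qquad
X'_a=\prod_{x=1}^a\frac{\Omega(z+x)}{x(z+x)}.
\]
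Hence $\det G_N=g_0\cdots g_{N-1}$, where
\begin{equation}\label{g}
g_N=\frac K{z+1}
=\frac{\lambda_j\cdots\lambda_{m-j}}{(m-2j)!}\binom{m-j+1}j,\qquad j=h-N.
\end{equation}
Next let $0\le a<e$ and $0\le b<N$. If row $N-1-b$ of $G_N$ is replaced by the
corresponding part of row $N+a$ of $G$, the determinant is multiplied by
$\pm H(a,b)$. For columns the factor is $\pm H'(a,b)$. Here
\begin{equation}\label{hook}
H(a,b)=\frac1{(a+b+1)a!b!}\prod_{x=-b}^a\frac{\Omega(-x)}{z+x},\qquad
H'(a,b)=\frac1{(a+b+1)a!b!}\prod_{x=-b}^a\frac{\Omega(z+x)}{z+x}.
\end{equation}
We use these expressions as definitions for all $0\le b<z$.

Let $\Pi(N)=\nu(\det G_N)$, and let $\Sigma(N)$ be the least valuation of a
minor of $G$ of order $N$. Then $\Sigma\le\Pi$, and $\Sigma$ is convex with
slopes $\inv G$. We call the case $p=2$, $\nu(\kappa)=1$, $\nu(q)\ge2$
{\it exceptional}.

\begin{lem}\label{key}
Suppose that we are not in the exceptional case and that $\Sigma(N)=\Pi(N)$.
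For each entry $\xi$ of $G^{(N)}$ there is an integer $y_0$ with
$1\le y_0\le e$ and
\[
y_0\,\nu(\xi)\ge\Pi(N+y_0)-\Pi(N).
\]
\end{lem}
\begin{proof}
We compute valuations one modulus at a time. Let $Q$ run through
$p,p^2,\ldots$, and give each factor a {\it count} modulo $Q$. An integer
counts $1$ if it is divisible by $Q$, and $0$ otherwise. For $\lambda_x$
there are two cases.
\begin{itemize}
\item If $\nu(q)\le\nu(\kappa)$, then $\lambda_x$ counts $1$ or $0$ according
as $Q$ does or does not divide $\kappa/q+x$ in $\Z_p$. Put $\tau=\nu(q)$.
\item If $\nu(q)>\nu(\kappa)$, then $\lambda_x$ counts $1/Q$. Put
$\tau=\nu(\kappa)-1/(p-1)$.
\end{itemize}
In both cases $\nu(\lambda_x)$ is $\tau$ plus the sum of its counts. The count
of $\lambda_x$ has period $Q$ in $x$, and $n$ consecutive $\lambda$'s count at
least $\lfloor n/Q\rfloor$.

For a quotient $Y$ as displayed, expand the factorials, regard each $\Omega$
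as two factors, and let $\nu_Q(Y)$ be the count of the numerator minus that of
the denominator. If $Y$ contains $n$ factors $\Omega$, then
$\nu(Y)=\tau n+\sum_Q\nu_Q(Y)$. As the exceptional case is excluded,
$\tau\ge1$ for $p=2$ and $\tau\ge1/2$ for $p\ge3$. It follows that for $n\ge1$
\begin{equation}\label{slack}
\tau n>2\lfloor\log_pn\rfloor-1,\qquad \tau n\ge\lfloor\log_p(2n-1)\rfloor .
\end{equation}
Each of $X_a$, $X_a'$, $H(a,b)$, $H'(a,b)$ contains a run of $n$ consecutive
$\Omega$'s, with $n=a$ or $n=a+b+1$. Its numerator counts at least
$2\lfloor n/Q\rfloor$ and its denominator at most
$\lfloor n/Q\rfloor+\lceil n/Q\rceil$. So each has $\nu_Q\ge-1$.

By \eqref{schur}, $\xi=KY$ with $Y=X_aX'_{a'}/(z+y)$ and $y=a+a'+1$. If $y=1$
take $y_0=1$. Let $y\ge2$.

\medskip\noindent{\it Step 1: $\nu_Q(Y)\ge-2$ for all $Q$.}
This is clear if $Q\nmid z+y$. If $Q\mid z+y$, then $z+x\equiv-(y-x)$ modulo
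$Q$. So the numerator of $X_aX'_{a'}$ counts as
$\Omega(-1)\cdots\Omega(-(y-1))$, and its denominator as $(y-1)!^2$. Hence
$\nu_Q(X_aX'_{a'})\ge0$.

If $\nu_Q(Y)\ge0$ for all $Q\ge y$, then Step 1 and \eqref{slack} with $n=y-1$
give $\nu(Y)>-1$. So $\nu(\xi)\ge\nu(K)\ge\nu(g_N)$, and $y_0=1$ works. From
now on fix $Q\ge y$ with $\nu_Q(Y)<0$.

\medskip\noindent{\it Step 2: the choice of $y_0$.}
Exactly one of $z+1,\ldots,z+y$ is divisible by $Q$; call it $Z=z+y_0$. Write
$[\,\cdot\,]$ for the truth value of a statement. The denominator of $Y$
counts $d=[y_0\le a]+[y_0\le a']+[y_0=y]$ modulo $Q$.

Let $1\le x<y_0$. The terms $\Omega(-x)$ and $\Omega(Z-x)=\Omega(z+y_0-x)$
have the same counts modulo $Q$. Together they occur
$[x\le a]+[y_0-x\le a']\ge d$ times in the numerator of $Y$. Since
$\nu_Q(Y)<0$, neither factor of $\Omega(-x)$ can count $1$. In particular
$e-x\ne0$ for these $x$, so $y_0\le e$.

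Write $\sim$ for equality of valuations. For $1\le x<y_0$ we now have
$\Omega(Z-x)\sim\Omega(-x)$ and $Z\pm x\sim x$. Therefore
\begin{equation}\label{mirror}
X_iX'_{y_0-1-i}\sim X_{y_0-1},\qquad 0\le i<y_0.
\end{equation}
By Cauchy's formula, the leading minor of $G^{(N)}$ of order $y_0$ is
\[
\left(\frac KZ\right)^{y_0}\ \prod_{i=0}^{y_0-1}X_iX_i'\
\prod_{x=1}^{y_0-1}\left(\frac{x^2}{(Z-x)(Z+x)}\right)^{y_0-x}
\sim\left(\frac{KX_{y_0-1}}Z\right)^{y_0}.
\]
Its valuation is $\Pi(N+y_0)-\Pi(N)$. So it remains to prove that
$R=YZ/X_{y_0-1}$ lies in $\Z_p$.

\medskip\noindent{\it Step 3: $R\in\Z_p$.}
If $y_0=y$, this follows from \eqref{mirror}. Otherwise $y_0\le a$ or
$y_0\le a'$, because $d\ge1$. Replacing $\Omega(x)$ by $\Omega(z-x)$
interchanges $X$ with $X'$ and $H$ with $H'$, so we may assume $y_0\le a$. Put
$b=a-y_0$ and $n=a'+b+1$. Note that $b<z$, since $a<Q\le Z$. We have
\[
R=\frac{X'_{a'}}{(Z+n)(Z+1)\cdots(Z+b)}
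\prod_{x=0}^b\frac{\Omega(z-x-Z)}{Z-(z-x)},\qquad
H':=H'(a',b)=\frac{X'_{a'}}{n\,b!}\prod_{x=0}^b\frac{\Omega(z-x)}{z-x}.
\]
Let $Q_0\ge Q$ be the exact power of $p$ dividing $Z$. Comparing the two
expressions factor by factor gives $\nu_{Q'}(R)=\nu_{Q'}(H')\ge-1$ for
$Q'\le Q_0$. In either denominator the only factor which can be divisible by
$Q$ is $Z$ itself, inside $X'_{a'}$. So both denominators count $0$ for
$Q'>Q_0$, and $\nu_{Q'}(R)\ge0$ for these $Q'$.

Suppose first that $b<N$ and that no factor in the numerator of $H'$ counts
$1$ modulo $pQ_0$. Then $\nu_{Q'}(R)\ge\nu_{Q'}(H')$ for all $Q'$. Also
$H'\in\Z_p$, because it is a minor of order $N$ divided by $\pm\det G_N$, and
$\Sigma(N)=\Pi(N)$. Hence $R\in\Z_p$.

In the remaining cases we claim that $\nu_{Q'}(R)\ge0$ for all $Q'\ge2n$. We
may assume $Q'\le Q_0$ and work with $H'$. If $b\ge N$, then $z\le2b+1$, so
all the factors in the denominator of $H'$ are positive and less than $2n$. If
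some factor in the numerator counts $1$ modulo $pQ_0$, then it counts $1$
modulo $Q'$, while the denominator counts at most $1$ because $Q'>n$. This
proves the claim. By \eqref{slack},
$\nu(R)\ge\tau n-\lfloor\log_p(2n-1)\rfloor\ge0$.
\end{proof}

\begin{thm}\label{cauchy}
With $g_N$ as in \eqref{g}, we have $\inv G=\NP(g_0,\ldots,g_h)$.
\end{thm}
\begin{proof}
Since $\Sigma$ is convex and $\Sigma\le\Pi$, it is enough to divide $[0,h+1]$
into intervals on which $\Sigma$ is linear and at whose ends $\Sigma=\Pi$.

Assume first that the case is not exceptional. Let $N\le h$ and
$\Sigma(N)=\Pi(N)$; this is true for $N=0$. By Cramer's rule, the block
elimination which takes $G$ to $G_N\oplus G^{(N)}$ has coefficients in $\Z_p$.
So $\inv G^{(N)}$ is obtained from $\inv G$ by deleting the $N$ smallest
members. Apply Lemma \ref{key} to an entry of $G^{(N)}$ of least valuation
$\sigma$. Then
\[
y_0\sigma\le\Sigma(N+y_0)-\Sigma(N)\le\Pi(N+y_0)-\Pi(N)\le y_0\sigma .
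\]
Hence $\Sigma$ is linear on $[N,N+y_0]$ and equals $\Pi$ at $N+y_0$. We
continue from that point.

In the exceptional case $p=2$ and every $\lambda_x$ has valuation $1$. We use
induction on $m$. Let $2^f\le m+1<2^{f+1}$ and $t=m+2-2^f$, so that
$1\le t\le h+1\le2^f$. Let $\beta(n)$ be the number of ones in the binary
expansion of $n$. By \eqref{F},
\[
\nu(F_{ji})=\nu\binom{m+1-i}j-1-\beta(m-i-j)\ge-f-1.
\]
The inequality is strict if $i+j>t-1$. It is an equality if $i+j=t-1$, since
then $m-i-j=2^f-1$ and $\binom{2^f+j}j$ is odd. So $2^{f+1}F$ is integral, and
its leading $t\times t$ block is invertible over $\Z_2$. The Schur complement
of that block in $F$ is, up to signs of rows and columns, $G_N^{-1}$ with
$N=h+1-t$. Consequently $\inv G$ consists of $\inv G_N$ and $t$ copies of
$f+1$, and $f+1$ is its largest member. Thus $\Sigma$ is linear on $[N,h+1]$
and equals $\Pi$ at both ends.

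If $N>0$, put $h'=N-1$ and $m'=2h'+\varepsilon<m$. For
$-h'\le x\le h'+\varepsilon$, the numbers $h+1+x$ and $h'+1+\varepsilon-x$ are
positive with sum $2^f$, so they have the same valuation. By \eqref{G}, $G_N$
is then obtained from $G(m')^\top$ by multiplying rows and columns by units.
The induction hypothesis gives the required division of $[0,N]$.
\end{proof}

\section{The Hamming graphs}

We can now state the formula. Here $\kappa$ and $q$ are arbitrary integers and
$\lambda_j=\kappa+qj$. For $0\le s\le j\le v/2$ put
\[
g_{s,j}=\frac{\lambda_j\lambda_{j+1}\cdots\lambda_{v-j}}{(v-2j)!}
\binom{v-s-j+1}{j-s}.
\]
Let $\mathbf g_s$ be the sequence $g_{s,\lfloor v/2\rfloor},\ldots,g_{s,s}$,
in this order, with its zero terms omitted. The zero terms, if any, come last.

\begin{thm}\label{formula}
Let $v\ge0$, $\kappa$ and $q$ be integers, and let $p$ be a prime.

\noindent{\rm(i)} If $p\nmid\gcd(\kappa,q)$, then $L_v(\kappa,q)$ is
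equivalent over $\Z_p$ to its diagonal.

\noindent{\rm(ii)} If $p\mid\gcd(\kappa,q)$, then
\[
\inv L_v(\kappa,q)=\sum_{r\ge1}\left[\binom v{\lceil v/2\rceil-r}
+\binom v{\lfloor v/2\rfloor-r}\right]\{\nu(r)\}
+\sum_{0\le s\le v/2}\delta_s\NP(\mathbf g_s).
\]
\end{thm}
\begin{proof}
(i) If $p\nmid q$, then $e^{U/q}$ is invertible over $\Z_p$ and
$L=e^{-U/q}\Lambda e^{U/q}$. If $p\mid q$ and $p\nmid\kappa$, then $L$ is
triangular with units on the diagonal.

(ii) Suppose first that $\lambda_0,\ldots,\lambda_v$ are nonzero, and apply
Lemma \ref{split} to $B_v$. After complementing the upper levels, the blocks
of $U$ are, up to transposition, $W_{j-1,j}$ for $j\le\lceil v/2\rceil$ and
again for $j\le\lfloor v/2\rfloor$. Wilson's theorem shows that $\inv U$ is
the first sum. By Corollary \ref{decomp},
\[
\inv^-F(B_v)=\sum_s\delta_s\inv^-F(C_{v-2s}[s]).
\]
Theorem \ref{cauchy}, with $m=v-2s$ and with $\kappa+qs$ in place of $\kappa$,
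gives $\inv^-F(C_{v-2s}[s])=\NP(\mathbf g_s)$.

In general, replace $\kappa$ by $\kappa+p^T$ and let $T\to\infty$. For large
$T$ the members of $\inv L_v(\kappa,q)$ are retained, and all the new members
tend to infinity. The same is true of each $\NP(\mathbf g_s)$, because the
nonzero terms keep their valuations and the remaining terms come last.
Comparing the bounded parts proves the formula.
\end{proof}

The Hamming graph $H(n,q)$, $q\ge2$, has vertex set $[q]^n$, and two vertices
are adjacent when they differ in exactly one coordinate.

\begin{cor}\label{hamming}
Let $A$ be the adjacency matrix of $H(n,q)$ and let $x\in\Z$. For every prime
$p$,
\[
\inv(A-xI)=\sum_{v=0}^n\binom nv(q-2)^{n-v}\,\inv L_v(-n-x,q),
\]
where $0^0=1$ and the terms on the right are given by Theorem \ref{formula}.
The choice $x=0$ gives the Smith group of $H(n,q)$, and $x=n(q-1)$ gives its
critical group.
\end{cor}
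\begin{proof}
We have $A=J_1+\cdots+J_n-nI$, where $J_i$ is the all-ones matrix $J$ acting
on the $i$-th factor of $(\Z^q)^{\otimes n}$. Take the basis
$e_1,\mathbf 1,e_2-e_1,\ldots,e_{q-1}-e_1$ of $\Z^q$. Then $Je_1=\mathbf 1$
and $J\mathbf 1=q\mathbf 1$, and $J$ kills the other $q-2$ vectors. Fix one of
those vectors in each of $n-v$ positions, and allow $e_1$ or $\mathbf 1$ in
the remaining $v$ positions. This gives an invariant direct summand. Index its
basis by the set of positions of $\mathbf 1$; then $A-xI$ acts on it as
$L_v(-n-x,q)$.
\end{proof}

\begin{remark}
Every integer matrix of the Hamming scheme is a symmetric polynomial in the
$J_i$ with integer coefficients. It therefore acts on each of the above
summands by a matrix of the kind considered in Remark \ref{terw}, and reduces
to blocks of order at most $(n+2)^2/4$.
\end{remark}

\begin{example}
For the Laplacian of $H(6,2)$ we have $v=6$ and $\lambda_j=2j-12$, and the
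multiplicities $\delta_s$ are $1,4,4,-4$. For $p=2$ the sequences
$\mathbf g_0,\ldots,\mathbf g_3$ have valuations
\[
(3,6,6),\qquad(1,7,5),\qquad(2,5),\qquad(1).
\]
Only the second is altered by $\NP$; it becomes $(1,6,6)$. The first sum in
Theorem \ref{formula} contributes twelve ones, apart from zeros. So the
$2$-part of the critical group is
\[
(\Z/2)^{12}\oplus(\Z/4)^4\oplus\Z/8\oplus(\Z/32)^4\oplus(\Z/64)^{10}.
\]
In the same way, the $3$-part of the critical group of $H(3,3)$ is
$(\Z/3)^3\oplus(\Z/9)^2\oplus(\Z/27)^4\oplus(\Z/81)^3$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Lu} Amichis Luengo, The Dancing Sand Theorem: the 2-part of the
sandpile group of the hypercube, for every $n$, preprint (2026),
hexagon:2610.00205v2, as cited in arXiv:2612.16423.
\bibitem{Bai} H. Bai, On the critical group of the $n$-cube, {\it Linear
Algebra Appl.} {\bf 369} (2003), 251--261.
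\bibitem{Bier} T. Bier, Remarks on recent formulas of Wilson and Frankl,
{\it European J. Combin.} {\bf 14} (1993), 1--8.
\bibitem{CSX} D.B. Chandler, P. Sin and Q. Xiang, The Smith group of the
hypercube graph, arXiv:1511.00272.
\bibitem{Donkin} S. Donkin, On tilting modules for algebraic groups,
{\it Math. Z.} {\bf 212} (1993), 39--60.
\bibitem{DEG} J.E. Ducey, L. Engelthaler, J. Gathje, B. Jones, I. Pfaff and
J. Plute, Integer diagonal forms for subset intersection relations,
arXiv:2310.09227.
\bibitem{DJ} J.E. Ducey and D.M. Jalil, Integer invariants of abelian Cayley
graphs, {\it Linear Algebra Appl.} {\bf 445} (2014), 316--325.
\bibitem{Frankl} P. Frankl, Intersection theorems and mod $p$ rank of
inclusion matrices, {\it J. Combin. Theory Ser. A} {\bf 54} (1990), 85--94.
\bibitem{GMMY} J. Gao, J. Marx-Kuo, V. McDonald and C.H. Yuen, Sandpile groups
of Cayley graphs of $\mathbb F_2^r$, arXiv:1912.06919.
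\bibitem{GKMM} E. Ghorbani, G.B. Khosrovshahi, Ch. Maysoori and
M. Mohammad-Noori, Inclusion matrices and chains, arXiv:0709.3144.
\bibitem{JNR} B. Jacobson, A. Niedermaier and V. Reiner, Critical groups for
complete multipartite graphs and Cartesian products of complete graphs,
{\it J. Graph Theory} {\bf 44} (2003), 231--250.
\bibitem{Jantzen} J.C. Jantzen, {\it Representations of Algebraic Groups},
2nd ed., Amer. Math. Soc., 2003.
\bibitem{Martin} S. Martin, On certain tilting modules for $SL_2$,
arXiv:1705.06980.
\bibitem{Proctor} R.A. Proctor, Representations of
$\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property,
{\it SIAM J. Algebraic Discrete Methods} {\bf 3} (1982), 275--280.
\bibitem{Ringel} C.M. Ringel, The category of modules with good filtrations
over a quasi-hereditary algebra has almost split sequences, {\it Math. Z.}
{\bf 208} (1991), 209--223.
\bibitem{Sin} P. Sin, Smith normal forms of incidence matrices,
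arXiv:1401.8210.
\bibitem{Wilson} R.M. Wilson, A diagonal form for the incidence matrices of
$t$-subsets vs.\ $k$-subsets, {\it European J. Combin.} {\bf 11} (1990),
609--615.
\end{thebibliography}
\end{document}
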